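\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\be}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ca}{\mathcal A}
\newcommand{\ce}{\mathcal E}
\newcommand{\ch}{\mathcal H}
\newcommand{\cj}{\mathcal J}
\newcommand{\ck}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{contribution}{Contribution}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Critical times for the parabolic Anderson model]{A short proof of the critical moment times\\ for the parabolic Anderson model}
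\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Deya, Ouyang and Tindel found the exact time at which the $p$-th moment, $p\ge2$, of the Skorohod parabolic Anderson model with critical fractional noise becomes infinite. We give a short, self-contained proof of their theorem under the same hypotheses. The main point is that, after one frequency cutoff, the occupation measure of a Brownian path of length $n$ is well approximated by $\sqrt n$ sampled points, so that a union bound gives the sharp constant. The same estimates also prove the $L^p$-convergence that they conjectured for $1<p<2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the parabolic Anderson model
\begin{equation}\label{eq:pam}
\partial_t u_t(x)=\tfrac12\Delta u_t(x)+u_t(x)\diamond\dot W_t(x),\qquad u_0\equiv1,\qquad (t,x)\in\R_+\times\R^d,
\end{equation}
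where $\diamond$ is the Wick product, so that the equation is read in the Skorohod sense. The centered Gaussian noise $\dot W$ is fractional, with Hurst indices $H_0\in(\frac12,1]$ in time and $H_1,\dots,H_d\in(0,1)$ in space. Its spectral measure is $\nu=\mu_0\otimes\mu$, with
\begin{equation}\label{eq:nu}
\mu_0(d\la)=c_0|\la|^{1-2H_0}d\la,\qquad \mu(d\xi)=c_{\mathbf H}\prod_{j=1}^d|\xi_j|^{1-2H_j}d\xi
\end{equation}
and $c_0,c_{\mathbf H}>0$. The value $H_0=1$ stands for time-independent noise, $\mu_0=\delta_0$. Let $H=H_1+\dots+H_d$, let $d_*$ be the number of spatial indices below $\frac12$, and let $H_*$ be their sum. The critical regime is
\begin{equation}\label{eq:critical}
d-H=1,\qquad 4(1-H_0)+(d_*-2H_*)<2 .
\end{equation}
It contains the spatial white noise on $\R^2$, as well as noises that are rougher than white in one direction.

Under \eqref{eq:critical}, X.~Chen \cite{Ch} constructed a square integrable solution for small times. Chen, Deya, Ouyang and Tindel \cite[Theorem 3.14]{CDOT} then identified the critical times
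\begin{equation}\label{eq:t0}
t_0(p)=\big(\ka^4(p-1)\big)^{-1/(2H_0-1)},
\end{equation}
where $\ka$ is the best constant in an inequality of Gagliardo--Nirenberg type. Our main purpose is to simplify the proof of their theorem, which is restated as Theorem \ref{thm:main} below.

\begin{contribution}
Assuming only \eqref{eq:critical}, we give a short proof that the mollified solutions of \eqref{eq:pam} converge in $L^p$ if $p\ge2$ and $t<t_0(p)$, and that their $L^p$ norms tend to infinity if $p>1$ and $t>t_0(p)$.
\end{contribution}

\begin{remark}
The difficult half is the convergence. Its proof in \cite{CDOT} has ten steps and five approximation parameters. It imports three results from \cite{Ch}: a moment bound, a subadditivity inequality, and a comparison with Ornstein--Uhlenbeck processes. These are combined with a Girsanov transform, a compactness argument and the asymptotics of \cite{CHSX}. The proof below has one cutoff, and needs no subadditivity in time, comparison of processes, Girsanov transform or exponential tightness. The moment bound and the asymptotics are proved here. Beyond basic facts on Wiener chaos, we quote only the Hardy--Littlewood--Sobolev inequality, hypercontractivity, and the Feynman--Kac formula and spectral theorem for $\frac12\Delta+V$ with $V$ bounded.
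\end{remark}

\begin{remark}
The obstacle in such problems is that Brownian occupation measures on $\R^d$ are not exponentially tight. One remedy is the compactification of Mukherjee and Varadhan \cite{MV}. It is used in \cite{Pa} for intersection measures, and in \cite{WXZ} for a wave equation with rough time-independent noise. For a wave equation with time-dependent noise, \cite{BCW} applies Gaussian isoperimetry on a growing box. Critical times for a family of equations with time-independent noise are computed in \cite{CE}. We know of no proof of the full Theorem \ref{thm:main} other than that of \cite{CDOT}.
\end{remark}

The estimates are flexible enough to go below $p=2$.

\begin{contribution}
The mollified solutions also converge in $L^p$ if $1<p<2$ and $t<t_0(p)$ (Theorem \ref{thm:small-p}). This is the convergence part of the conjecture in \cite[Remark 3.15]{CDOT}.
\end{contribution}

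Our method is to estimate the $n$-th Wiener chaos of the solution by means of a Brownian motion run for time $n$, treating high and low frequencies separately.

\smallskip\noindent
(a) High frequencies require only a crude bound, applied with slightly smaller Hurst indices. Lowering an index to pay for a cutoff is done for the time variable in \cite{CDOT}. With our scaling it works in all variables at once.

\smallskip\noindent
(b) At low frequencies we use Maurey's empirical method \cite{Pi}. It covers all relevant occupation measures by $e^{o(n)}$ small balls, and on each ball the energy is essentially linear. The cover is allowed to grow with $n$, and this is what makes compactness unnecessary. Covers of subexponential size play the same role in nonlinear large deviations \cite{CD,CoD}.

\smallskip\noindent
(c) For the blowup we keep the argument of \cite{CDOT}, which tests the solution against Wick exponentials.

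\smallskip
Section \ref{sec:chaos} fixes the Gaussian framework. Section \ref{sec:main} states and proves the main theorem. Section \ref{sec:small-p}, on which nothing else depends, treats $1<p<2$.

\begin{notation}
Expectation over the noise is $\be$, and $\|\cdot\|_p$ is the corresponding $L^p(\Omega)$ norm. We let $B,\tilde B$ be independent standard Brownian motions in $\R^d$, independent of the noise, with probability $\PP$, expectation $\E$ and transition density $p_s$. A tilde on a functional of $B$ means that it is evaluated at $\tilde B$. We write $\zeta=(\zeta_0,\dots,\zeta_d)=(\la,\xi)$, and $\chi_z(\zeta)=e^{i\zeta\cdot z}$ for $z\in\R^{d+1}$. Constants $C$ may change from line to line, but never depend on $n$ or $\ep$.
\end{notation}

\section{Elements of Wiener chaos}\label{sec:chaos}

Let $\ch$ be the real Hilbert space of complex functions $h\in L^2(\nu)$ with $h(-\zeta)=\overline{h(\zeta)}$. Its inner product is $\langle h,k\rangle=\int h\bar k\,d\nu$, and we keep this notation whenever the integral converges absolutely. The norm of $L^2(\nu^{\otimes n})$ is written $\|\cdot\|$ for every $n$. Identifying test functions with their Fourier transforms, we regard the noise as an isonormal process $\{W(h);\,h\in\ch\}$.

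We use the following standard facts \cite{Ja,Nu}. The multiple integrals $I_n$ of different orders are orthogonal, and $I_n(f)$ depends only on the symmetrization of $f$. One has $I_n(f)\diamond W(h)=I_{n+1}(f\otimes h)$, and $\|I_n(f)\|_2^2=n!\|f\|^2$ for symmetric $f$. The Wick exponential $\ce(h)=\exp(W(h)-\frac12\|h\|^2)$ satisfies
\begin{equation}\label{eq:wick}
\ce(h)=\sum_{n\ge0}\frac{I_n(h^{\otimes n})}{n!},\qquad
\be[\ce(h)\ce(k)]=e^{\langle h,k\rangle},\qquad
\|\ce(h)\|_p=e^{(p-1)\|h\|^2/2}.
\end{equation}
Finally, hypercontractivity \cite[Chapter 5]{Ja} states that
\begin{equation}\label{eq:hyper}
\|I_n(f)\|_p\le(p-1)^{n/2}\|I_n(f)\|_2,\qquad p\ge2 .
\end{equation}

\section{The critical Skorohod equation}\label{sec:main}

\subsection{Feynman--Kac representation and scaling}

As in \cite{CDOT}, we convolve $\dot W$ with the heat kernel of $\R^{d+1}$ at time $\ep>0$. This gives the smooth noise
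\[
\dot W^\ep_s(y)=W(w_\ep\chi_{(s,y)}),\qquad w_\ep(\zeta)=e^{-\ep|\zeta|^2/2}.
\]
Let $u^\ep$ be the mild solution of \eqref{eq:pam} driven by $\dot W^\ep$, that is,
\[
u^\ep_t(x)=1+\int_0^t\!\int_{\R^d}p_s(y)\,u^\ep_{t-s}(x+y)\diamond\dot W^\ep_{t-s}(x+y)\,dy\,ds .
\]
This equation determines each chaos component from the previous one. The $n$-th is $I_n$ of
\[
\int_{0<s_1<\dots<s_n<t}\E\Big[\bigotimes_{k=1}^n w_\ep\chi_{(t-s_k,\,x+B_{s_k})}\Big]ds .
\]
Fix $t>0$ and $x\in\R^d$. The isometry $Th(\la,\xi)=e^{i(\la t+\xi\cdot x)}h(-\la,\xi)$ of $\ch$ maps $w_\ep\chi_{(s,y)}$ to $w_\ep\chi_{(t-s,x+y)}$ for every $\ep$. We replace $W$ by $W\circ T$, which has the same law, and symmetrize. The result is the usual Feynman--Kac representation (see \cite{HN}):
\begin{equation}\label{eq:FK}
u^\ep_t(x)=\sum_{n\ge0}\frac{I_n(w_\ep^{\otimes n}f_n)}{n!}=\E\big[\ce(w_\ep X)\big],
\qquad X=\int_0^t\chi_{(s,B_s)}\,ds,\quad f_n=\E[X^{\otimes n}].
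\end{equation}
The functions $X$ and $f_n$ are defined pointwise. Since $|X|\le t$, the random vector $w_\ep X$ is bounded in $\ch$, and the series converges in $L^2(\Omega)$.

We now rescale time to $[0,n]$. For $n\ge1$ put
\[
Y_n=\int_0^1\chi_{(s,B_{ns})}\,ds,\qquad D_nh(\la,\xi)=t\,h\big(t\la,\sqrt{t/n}\,\xi\big),\qquad \beta=t^{2H_0-1}.
\]
Brownian scaling and the relation $d-H=1$ give
\begin{equation}\label{eq:scaling}
X\overset{(d)}{=}D_nY_n,\qquad \langle D_nh,D_nk\rangle=n\beta\,\langle h,k\rangle .
\end{equation}
For a locally finite measure $\rho$ on $\R^{d+1}$, invariant under $\zeta\mapsto-\zeta$, define
\begin{equation}\label{eq:N}
N_n(\rho)=\Big(\int\big|\E[Y_n^{\otimes n}]\big|^2\,d\rho^{\otimes n}\Big)^{1/n},
\qquad\text{so that}\qquad \|f_n\|^{2/n}=n\beta N_n(\nu).
\end{equation}
Clearly $N_n$ is increasing in $\rho$ and homogeneous of degree one. If $\rho$ is finite, then $\int Y_n\overline{\tilde Y_n}\,d\rho$ is real and bounded, and Fubini's theorem shows that
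\begin{equation}\label{eq:replica}
N_n(\rho)^n=\E\Big[\Big(\int Y_n\overline{\tilde Y_n}\,d\rho\Big)^n\Big].
\end{equation}
Minkowski's inequality therefore yields
\begin{equation}\label{eq:triangle}
N_n(\rho+\rho')\le N_n(\rho)+N_n(\rho')\qquad\text{for even }n,
\end{equation}
and this extends to infinite measures by monotone convergence.

\subsection{Critical moments}

\begin{definition}
Let $\ca_d$ be the set of measurable $g:[0,1]\times\R^d\to\R$ such that every $g(s,\cdot)$ belongs to $W^{1,2}(\R^d)$ and has unit $L^2$ norm. For $g\in\ca_d$ write
\[
\widehat{g^2}=\int_0^1\!\int_{\R^d}\chi_{(s,y)}\,g^2(s,y)\,dy\,ds,\qquad
\cj(g)=\int_0^1\!\int_{\R^d}|\nabla_yg(s,y)|^2\,dy\,ds .
\]
We denote by $\ka>0$ the best constant in the inequality
\begin{equation}\label{eq:GN}
\|\widehat{g^2}\|^2\le\ka^4\,\cj(g),\qquad g\in\ca_d .
\end{equation}
\end{definition}

This is the constant of \cite{CDOT}, written in Fourier variables. It is known to be finite, and Remark \ref{rmk:kappa} recovers this fact.

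\begin{theorem}[Chen, Deya, Ouyang and Tindel]\label{thm:main}
Assume \eqref{eq:critical}, define $t_0(p)$ by \eqref{eq:t0}, and let $x\in\R^d$.
\begin{enumerate}
\item[(i)] If $t<t_0(2)$, then $u^\ep_t(x)$ has a limit $u_t(x)$ in $L^2(\Omega)$ as $\ep\to0$.
\item[(ii)] If $p\ge2$ and $t<t_0(p)$, then the convergence holds in $L^p(\Omega)$.
\item[(iii)] If $p>1$ and $t>t_0(p)$, then $\|u^\ep_t(x)\|_p\to\infty$ as $\ep\to0$.
\end{enumerate}
\end{theorem}

Here $p$ is any real number in the stated range. Note that $t<t_0(p)$ means $(p-1)\ka^4\beta<1$. In the proof, $Q=[-M,M]^{d+1}$ is a frequency box and $R=\nu(Q)^{1/2}$.

\subsection{Proof of the $L^p$-convergence in Theorem \ref{thm:main}}

\subsubsection{High frequencies}
The first lemma is a rescaled form of the moment bound \cite[(3.1)]{Ch}, which we also need for $d-H$ slightly above $1$. We prove it by the customary Hardy--Littlewood--Sobolev method; see \cite{HN}, and \cite{LHW} for rough noise. Set
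\[
\vartheta_j=\max\big(1-H_j,\ \tfrac32-2H_j\big),\qquad
\vartheta=\sum_{j=1}^d\vartheta_j=d-H+\tfrac12(d_*-2H_*).
\]
When $d-H=1$, the inequality in \eqref{eq:critical} says exactly that $\vartheta<2H_0$.

\begin{lemma}\label{lem:crude}
Let $\nu$ be given by \eqref{eq:nu}, with any indices $H_0\in(\frac12,1]$ and $H_j\in(0,1)$ such that $\vartheta<2H_0$. Then $\sup_nN_n(\nu)<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: Time frequencies.} The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}, in Fourier form, reads
\[
\int_\R\Big|\int_0^1e^{i\la s}f(s)\,ds\Big|^2\mu_0(d\la)\le C\Big(\int_0^1|f(s)|^{1/H_0}ds\Big)^{2H_0}.
\]
For $H_0=1$ it is trivial. As $1/H_0\le2$, Minkowski's integral inequality extends it, with the same constant, to functions $f$ with values in an $L^2$ space. We apply it in each of the $n$ time variables in turn, and get
\begin{equation}\label{eq:HLS}
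N_n(\nu)^n\le C^n\Big(\int_{[0,1]^n}\phi(s)^{\frac1{2H_0}}ds\Big)^{2H_0},\qquad
\phi(s)=\int\big|\E\, e^{i\sum_k\xi^k\cdot B_{ns_k}}\big|^2\prod_{k=1}^n\mu(d\xi^k).
\end{equation}

\emph{Step 2: Space frequencies.} The function $\phi$ is symmetric, so let $0=s_0<s_1<\dots<s_n$ and $v_k=n(s_k-s_{k-1})$. Note that $\sum_kv_k\le n$. Taking the sums $\xi^k+\dots+\xi^n$ as new variables, we find $\phi(s)=c_{\mathbf H}^n\prod_{j=1}^d\phi_j$, where
\[
\phi_j=\int_{\R^n}\prod_{k=1}^ne^{-v_ky_k^2}\,|y_k-y_{k+1}|^{1-2H_j}\,dy,\qquad y_{n+1}=0 .
\]
If $H_j\ge\frac12$, we integrate $y_1,\dots,y_n$ in this order, using
\[
\sup_{a\in\R}\int_\R e^{-vy^2}|y-a|^{1-2H_j}dy=Cv^{-\vartheta_j}.
\]
If $H_j<\frac12$, we use $|y_k-y_{k+1}|\le(1+|y_k|)(1+|y_{k+1}|)$ and
\[
\int_\R e^{-vy^2}(1+|y|)^{2-4H_j}dy=v^{-\vartheta_j}\int_\R e^{-y^2}(\sqrt v+|y|)^{2-4H_j}dy\le Ce^v\,v^{-\vartheta_j}.
\]
In both cases $\phi_j\le C^n\prod_kv_k^{-\vartheta_j}$. Hence
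\[
\int_{[0,1]^n}\phi^{\frac1{2H_0}}ds
\le C^n\frac{n!}{n^n}\int_{\{v_k>0,\ \sum_kv_k\le n\}}\prod_{k=1}^nv_k^{-\frac\vartheta{2H_0}}\,dv
\le C^ne^n\Big(\int_0^\infty v^{-\frac\vartheta{2H_0}}e^{-v}dv\Big)^n .
\]
The last integral is finite because $\vartheta<2H_0$, and \eqref{eq:HLS} concludes the proof.
\end{proof}

Return to the assumption \eqref{eq:critical}. For $\delta>0$ we have $\1_{Q^c}\le M^{-2\delta}\sum_{j=0}^d|\zeta_j|^{2\delta}$. The measure $|\zeta_j|^{2\delta}\nu$ is of the form \eqref{eq:nu} with $H_j$ lowered by $\delta$, except that it vanishes when $j=0$ and $H_0=1$. Fix $\delta$ so small that the lowered indices still satisfy the hypotheses of Lemma \ref{lem:crude}. Then \eqref{eq:triangle} gives
\begin{equation}\label{eq:high}
N_n(\1_{Q^c}\nu)\le CM^{-2\delta}\qquad\text{for all even $n$, with $C$ independent of $M$.}
\end{equation}

\subsubsection{Low frequencies}
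We first consider linear functionals of $Y_n$. For $h\in\ch$ vanishing outside $Q$, let
\[
\Lambda(h)=\sup_{g\in\ca_d}\big\{\langle h,\widehat{g^2}\rangle-\tfrac12\cj(g)\big\}.
\]
By \eqref{eq:GN},
\begin{equation}\label{eq:Lambda}
\Lambda(h)\le\sup_{z\ge0}\big\{\ka^2\|h\|z-\tfrac12z^2\big\}=\tfrac12\ka^4\|h\|^2 .
\end{equation}
The next lemma is a version of \cite[Proposition 3.1]{CHSX} whose upper bound is uniform in $h$.

\begin{lemma}\label{lem:linear}
For each $M$ there is a constant $C$ such that, for all $h\in\ch$ vanishing outside $Q$,
\begin{gather}
\E\big[e^{n\langle h,Y_n\rangle};\,|B_n|\le n^2\big]\le Cn^d\,e^{C\|h\|+n\Lambda(h)}\qquad(n\ge1),\label{eq:upper}\\
\liminf_{n\to\infty}\tfrac1n\log\E\big[e^{n\langle h,Y_n\rangle}\big]\ge\Lambda(h).\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: Freezing the potential.} We have $n\langle h,Y_n\rangle=\int_0^nV(s/n,B_s)\,ds$, where $V(s,y)=\langle h,\chi_{(s,y)}\rangle$. The function $V$ is real, bounded by $K=(1+M)R\|h\|$, and $K$-Lipschitz in $s$. The operator $L_s=\frac12\Delta+V(s,\cdot)$ on $L^2(\R^d)$ has quadratic form
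\[
q_s(\vp)=\int_{\R^d}\big(V(s,y)\vp^2-\tfrac12|\nabla\vp|^2\big)dy .
\]
The top of its spectrum, $\ell(s)$, is the supremum of $q_s$ over functions of unit norm. It is also bounded by $K$ and $K$-Lipschitz. Moreover
\[
\Lambda(h)=\sup_{g\in\ca_d}\int_0^1q_s(g(s,\cdot))\,ds=\int_0^1\ell(s)\,ds ,
\]
as one sees by taking $g$ piecewise constant in $s$. Cut $[0,n]$ into $k$ equal blocks, and replace $V(s/n,\cdot)$ by $V(j/k,\cdot)$ on the $j$-th block. This changes $\int_0^nV(s/n,B_s)\,ds$ by at most $Kn/k$.

\emph{Step 2: Upper bound.} Take $k=n$, and bound $V$ by $K$ on the first block. By the Feynman--Kac formula, the left side of \eqref{eq:upper} is at most
\[
e^{2K}\big(p_1,\ e^{L_{2/n}}\cdots e^{L_{n/n}}\1_{\{|y|\le n^2\}}\big)_{L^2(\R^d)}
\le Cn^d\exp\Big(2K+\sum_{j=2}^n\ell(j/n)\Big)\le Cn^de^{4K+n\Lambda(h)} .
\]

\emph{Step 3: Lower bound.} Fix $k$. Choose bounded, compactly supported $\vp_1,\dots,\vp_k\ge0$ in $W^{1,2}(\R^d)$, of unit $L^2$ norm, with $q_{j/k}(\vp_j)\ge\ell(j/k)-1/k$. There is $c>0$ such that
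\[
p_1\ge c\vp_1,\qquad p_1(y-y')\ge c\,\vp_{j-1}(y)\vp_j(y')\quad(2\le j\le k),\qquad 1\ge c\vp_k .
\]
For $n>k$, bound $V$ from below by $-K$ on the first unit of time of each block. Since the semigroups preserve positivity, these inequalities give
\[
\E\big[e^{n\langle h,Y_n\rangle}\big]\ge e^{-Kn/k-Kk}\,c^{k+1}\prod_{j=1}^k\big(\vp_j,\,e^{(n/k-1)L_{j/k}}\vp_j\big)_{L^2(\R^d)} .
\]
By Jensen's inequality for the spectral measure of $\vp_j$, the $j$-th factor is at least $e^{(n/k-1)q_{j/k}(\vp_j)}$. So the lower limit in \eqref{eq:lower} is at least $\frac1k\sum_j\ell(j/k)-(K+1)/k$. Now let $k\to\infty$.
\end{proof}

We come to the central step, which passes from linear functionals to the square of the norm without loss in the constant.

\begin{lemma}\label{lem:sampling}
For each fixed $M$, as $n\to\infty$,
\[
\E\Big[\exp\Big(\frac{n\,\|\1_QY_n\|^2}{2\ka^4}\Big)\Big]\le e^{o(n)} .
\]
\end{lemma}

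\begin{proof}
Write $Y=\1_QY_n$, $\theta=\ka^{-4}$ and $G=\{\max_{s\le n}|B_s|\le n^2\}$. Since $\|Y\|\le R$ and $\PP(G^c)\le2d\,e^{-n^3/(2d)}$, the contribution of $G^c$ tends to $0$.

\emph{Step 1: Sampling the path.} Let $k=\lceil\sqrt n\,\rceil$, and let $\ck$ be the deterministic set of all averages
\[
\frac1k\sum_{j=1}^k\1_Q\chi_{z_j},\qquad z_1,\dots,z_k\in k^{-1}\mathbb Z^{d+1}\cap[-n^2,n^2]^{d+1}.
\]
Its elements have norm at most $R$, and $|\ck|\le(3kn^2)^{(d+1)k}=e^{o(n)}$.

Fix a path in $G$, and let $\tau_1,\dots,\tau_k$ be independent and uniform on $[0,1]$. The vectors $\1_Q\chi_{(\tau_j,B_{n\tau_j})}$ are independent, with norm $R$ and mean $Y$. The mean square distance from their average to $Y$ is thus at most $R^2/k$. For some choice of the $\tau_j$, the average therefore lies within $R/\sqrt k$ of $Y$. The map $z\mapsto\1_Q\chi_z$ is Lipschitz from $\R^{d+1}$ to $\ch$, so rounding the points $(\tau_j,B_{n\tau_j})$ to the grid moves the average by at most $C/k$. Hence some $h\in\ck$ satisfies $\|Y-h\|^2\le C/k$, that is,
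\[
\|Y\|^2\le2\langle h,Y_n\rangle-\|h\|^2+C/k .
\]

\emph{Step 2: Union bound.} It follows that
\[
\E\big[e^{n\theta\|Y\|^2/2};\,G\big]\le e^{C\sqrt n}\sum_{h\in\ck}e^{-n\theta\|h\|^2/2}\,\E\big[e^{n\langle\theta h,Y_n\rangle};\,G\big].
\]
By \eqref{eq:Lambda}, $\Lambda(\theta h)\le\theta\|h\|^2/2$. So \eqref{eq:upper} bounds each of the $e^{o(n)}$ terms of the sum by $Cn^d$.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}, items (i) and (ii)]
Apply $y^{n/2}\le e^{n(y-1)/2}$ to $y=\|\1_QY_n\|^2/\ka^4$. Together with \eqref{eq:replica}, the Cauchy--Schwarz inequality and Lemma \ref{lem:sampling}, this gives
\[
N_n(\1_Q\nu)\le\big(\E\|\1_QY_n\|^n\big)^{2/n}\le\ka^4/e+o(1).
\]
We add \eqref{eq:high} by means of \eqref{eq:triangle}, and let $n\to\infty$ and then $M\to\infty$. Thus $\limsup N_n(\nu)\le\ka^4/e$ along even $n$. For odd $n$ we have $\|f_n\|^{2/n}\le\|f_{n+1}\|^{2/(n+1)}$: apply H\"older's inequality to
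\begin{equation}\label{eq:moments}
\|w_\ep^{\otimes n}f_n\|^2=\E\big[\langle w_\ep X,w_\ep\tilde X\rangle^n\big]
\end{equation}
and let $\ep\to0$. By \eqref{eq:N}, Lemma \ref{lem:crude} and $n!\ge(n/e)^n$, every $\|f_n\|$ is finite and
\[
\limsup_{n\to\infty}\big(\|f_n\|^2/n!\big)^{1/n}\le\ka^4\beta .
\]

Now let $p\ge2$ and $t<t_0(p)$. Then $\sum_n(p-1)^{n/2}\|f_n\|/\sqrt{n!}$ converges by the root test. By \eqref{eq:hyper}, the series $u_t(x)=\sum_nI_n(f_n)/n!$ converges in $L^p(\Omega)$, and
\[
\|u^\ep_t(x)-u_t(x)\|_p\le\sum_{n\ge1}\frac{(p-1)^{n/2}}{\sqrt{n!}}\,\big\|(1-w_\ep^{\otimes n})f_n\big\| .
\]
The right side tends to $0$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, item (iii)}

Let $p>1$ and $t>t_0(p)$, and put $b=(p-1)\beta$. Then $b\ka^4>1$. Since $\ka$ is optimal in \eqref{eq:GN}, there are $g\in\ca_d$ and $M$ such that $b\|\1_Q\widehat{g^2}\|^2>\cj(g)$. The function $h=b\1_Q\widehat{g^2}\in\ch$ satisfies
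\begin{equation}\label{eq:gain}
\Lambda(h)-\frac{\|h\|^2}{2b}\ge\frac b2\|\1_Q\widehat{g^2}\|^2-\frac12\cj(g)>0 .
\end{equation}
Fix $n$ and let $f=D_nh/\beta$. By H\"older's inequality, \eqref{eq:wick} and \eqref{eq:FK},
\[
\|u^\ep_t(x)\|_p\ge\frac{\be[u^\ep_t(x)\,\ce(f)]}{\|\ce(f)\|_{p/(p-1)}}
=\E\big[e^{\langle f,w_\ep X\rangle}\big]\exp\Big(-\frac{\|f\|^2}{2(p-1)}\Big).
\]
As $f$ has compact support, $\langle f,w_\ep X\rangle$ converges boundedly to $\langle f,X\rangle$. Using \eqref{eq:scaling}, we obtain
\[
\liminf_{\ep\to0}\|u^\ep_t(x)\|_p\ge\E\big[e^{n\langle h,Y_n\rangle}\big]\,e^{-n\|h\|^2/(2b)} .
\]
This holds for every $n$, and the right side tends to infinity by \eqref{eq:lower} and \eqref{eq:gain}. \qed

\begin{remark}\label{rmk:kappa}
The last argument does not use the finiteness of $\ka$. If $\ka$ were infinite, it would give $\|u^\ep_t(x)\|_2\to\infty$ for every $t>0$. But Lemma \ref{lem:crude} and \eqref{eq:N} show that $\|u^\ep_t(x)\|_2^2\le\sum_n(C\beta)^n$, with $C$ independent of $t$, and this is finite for small $t$. Hence $\ka<\infty$.
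\end{remark}

\section{The case $1<p<2$}\label{sec:small-p}

When $p<2$, the range $t<t_0(p)$ includes times at which the second moment is infinite. We therefore sort the Brownian paths by the last scale at which their energy is large, and take second moments only over higher frequencies. Restricting a second moment to a good event is a familiar device for Gaussian multiplicative chaos, see \cite{Be}. For the planar white noise, an $L^1$ solution for all times was constructed by Quastel, Ram\'irez and Vir\'ag \cite{QRV}.

\begin{theorem}\label{thm:small-p}
Assume \eqref{eq:critical}. If $1<p<2$, $t<t_0(p)$ and $x\in\R^d$, then $u^\ep_t(x)$ converges in $L^p(\Omega)$ as $\ep\to0$.
\end{theorem}

\begin{proof}
Choose $r\in(1,p)$ such that $a=(\ka^4\beta)^{-1}-r(p-1)$ is positive, and let $r'$ be its conjugate exponent. Put $c=1/(4er')$ and $\eta=\min\{c,ac/(2r)\}$. Below, $m$ and $n$ are positive even integers. By \eqref{eq:high} we can fix $M$ so that $\beta N_n(\1_{Q^c}\nu)\le\eta$ for all $n$. The boxes $Q_n=\{(\la,\xi);\,(t\la,\sqrt{t/n}\,\xi)\in Q\}$ increase with $n$. Define
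\[
S_n=\|\1_{Q_n}X\|^2,\qquad Z_n=\langle\1_{Q_n^c}w_\ep X,\,w_\ep\tilde X\rangle .
\]
By \eqref{eq:scaling}, Lemma \ref{lem:sampling} and the analogue of \eqref{eq:moments},
\begin{equation}\label{eq:inputs}
\E\big[e^{S_n/(2\ka^4\beta)}\big]\le e^{o(n)},\qquad
\E[Z_n^n]\le\big(n\beta N_n(\1_{Q^c}\nu)\big)^n\le(\eta n)^n .
\end{equation}

\emph{Step 1: Sorting the paths.} Let $\sigma$ be the least $n$ such that $S_m\le cm$ for all $m\ge n$. It does not depend on $\ep$, and it is almost surely finite by \eqref{eq:inputs} and the Borel--Cantelli lemma. On $A_n=\{\sigma=n\}$ we have $c(n-2)\le S_n\le cn$. We decompose
\[
u^\ep_t(x)=\sum_nU_n^\ep,\qquad U_n^\ep=\E\big[\ce(w_\ep X);\,A_n\big].
\]

\emph{Step 2: High frequencies.} Fix $n$ and let $Z=Z_n\1_{A_n\cap\tilde A_n}$. For $m\le n$, \eqref{eq:inputs} gives $\E[Z^m]\le(\eta n)^m$. For $m>n$ we have $|Z_n-Z_m|\le(S_m\tilde S_m)^{1/2}\le cm$ on $A_n\cap\tilde A_n$, so $\E[Z^m]\le(2cm)^m$ by \eqref{eq:inputs} and Minkowski's inequality. Since $m!\ge(m/e)^m$,
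\begin{equation}\label{eq:Z}
\E[e^{r'Z}]\le2\,\E[\cosh(r'Z)]\le2e^{r'\eta n}+2\sum_{m>n}2^{-m}\le3e^{r'\eta n}.
\end{equation}
In particular $\|U_n^\ep\|_2^2\le e^{cn}\E[e^Z]$ is bounded in $\ep$. The $k$-th chaos kernel of $U^\ep_n$ is $w_\ep^{\otimes k}\E[X^{\otimes k};A_n]/k!$, and $w_\ep\uparrow1$. By monotone and dominated convergence, each $U_n^\ep$ thus converges in $L^2(\Omega)$.

\emph{Step 3: Low frequencies.} Let $\mathcal F_n$ be generated by the variables $W(\1_{Q_n}h)$, $h\in\ch$, and let $F=\ce(\1_{Q_n}w_\ep X)$. Then $\ce(w_\ep X)=F\,\ce(\1_{Q_n^c}w_\ep X)$, and for a fixed path the last factor is independent of $\mathcal F_n$. So \eqref{eq:wick}, H\"older's inequality and \eqref{eq:Z} give
\[
\be\big[(U_n^\ep)^2\,\big|\,\mathcal F_n\big]=\E\big[F\tilde Fe^Z;\,A_n\cap\tilde A_n\big]\le3e^{\eta n}\,\E[F^r;A_n]^{2/r}.
\]
We apply the conditional Jensen inequality, using $p<2$, and then Minkowski's inequality in $L^{p/r}(\Omega)$:
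\[
\|U_n^\ep\|_p\le2e^{\eta n/2}\,\E\big[\|F\|_p^r;A_n\big]^{1/r}
\le2e^{\eta n/2}\,\E\big[e^{r(p-1)S_n/2};A_n\big]^{1/r}.
\]
On $A_n$ we have $r(p-1)S_n\le S_n/(\ka^4\beta)-ac(n-2)$. Hence, by \eqref{eq:inputs},
\[
\sup_{\ep>0}\|U_n^\ep\|_p\le\exp\Big(\frac{\eta n}2-\frac{acn}{2r}+o(n)\Big)\le e^{-\eta n/2+o(n)} .
\]
This bound is summable and each $U^\ep_n$ converges in $L^p(\Omega)$, which proves the theorem.
\end{proof}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:small-p} show that $t_0(p)$ is the critical time for every $p>1$. The conjecture in \cite{CDOT} also asserts that the limit solves \eqref{eq:pam} in an extended Skorohod sense when $p<2$. We do not address that point, nor the endpoint $t=t_0(p)$.
\end{remark}

\end{document}
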